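\documentclass[12pt]{article}
\usepackage{amssymb, amsmath, amsfonts}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{example}{Example}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\U}{\mathcal U}
\newcommand{\C}{\mathcal C}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}

\begin{document}

\begin{center}
{\Large Lie superalgebras and integrals preserving\\[2pt] lattice Toda field equations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Differential-difference Toda field equations are constructed for all basic classical Lie superalgebras except $A(q,q)$. The chains have Lax pairs, inherit every $y$-integral of the continuous system and are Darboux integrable. The converse problem is also solved. For a semi-simple Lie algebra of any rank all chains inheriting the integrals are listed, and the chain of Habibullin, Zheltukhin and Yangubaeva proves to be the only nondegenerate one. For superalgebras there is a parity obstruction. The number of odd fields can be kept for $sl(p|q)$ and for $osp(p|2q)$ with $p\le 2q$, while in all other cases exactly one more odd field is needed.
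\end{abstract}

\section{Introduction}

The Cartan matrix $A=\{a_{ij}\}$ of a semi-simple Lie algebra defines the Toda field equations
\begin{equation}\label{toda}
r^i_{xy}=\exp\Big(\sum_j a_{ij}r^j\Big),
\end{equation}
which have complete sets of integrals in both characteristic directions \cite{LS}. Habibullin, Zheltukhin and Yangubaeva \cite{HZY} proposed to discretize (\ref{toda}) by the chain
\begin{equation}\label{hzy}
r^i_{1,x}-r^i_x=\exp\Big(r^i+r^i_1+\sum_{j<i}a_{ij}r^j+\sum_{j>i}a_{ij}r^j_1\Big).
\end{equation}
Here $r^j=r^j(n,x)$ and $r^j_k=r^j(n+k,x)$. The $k$-th derivative in $x$ will be written $r^j_{[k]}$. They conjectured that (\ref{hzy}) is Darboux integrable and inherits every $y$-integral of (\ref{toda}), and they verified this in rank two. Smirnov established Darboux integrability for the series $A$ and $C$ \cite{S1}, and later proved both conjectures for all simple Lie algebras \cite{S2}.

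Two questions go beyond these results. The first is whether other chains inherit the same integrals. It was studied for the Liouville equation in \cite{HZS} and for rank two in \cite{ZZ}, by comparing coefficients in explicitly known integrals. The second concerns Lie superalgebras, whose Toda field equations contain anticommuting fields \cite{LSS,EH,FRagS}. Integrable lattices with such fields have been derived from Darboux transformations of the NLS, KdV and AKNS spectral problems \cite{GM,XLL,XL}, but we know of no Darboux integrable discretization of the Toda field equations of a general superalgebra. The present article answers both questions.

Our approach is to treat the shift in $n$ as a gauge transformation of the Lax operator and to confine it to a Bruhat cell. Several ingredients are borrowed. These are the Drinfeld--Sokolov canonical form \cite{DS}, the description of $y$-integrals as invariants of a nilpotent algebra \cite{FF}, and the fact that operators with the same canonical form are parametrized by a flag variety \cite{Fr,MV}. We also use factorization coordinates on Bruhat cells \cite{FZ}. Cells of Coxeter elements occur in the difference Drinfeld--Sokolov reduction \cite{FRS}.

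Throughout, $\g$ is a complex semi-simple Lie algebra or one of the superalgebras
$$
sl(p|q)\ \ (p>q\ge1),\qquad osp(p|2q),\qquad D(2,1;\alpha),\qquad F(4),\qquad G(3).
$$
These are all the basic classical superalgebras except $A(q,q)$ \cite{Kac}. Let $\h$ be a Cartan subalgebra and $N=\dim\h$. Let $\alpha_i$ and $e_i,f_i,h_i$, $i=1,\dots,\ell$, be the simple roots and Chevalley generators of the even part of $\g$. If the even part has a centre, then $\ell=N-1$ and we complete the $h_i$ to a basis of $\h$ by any $h_N$. Put
$$
a_{ij}=\alpha_i(h_j),\qquad E=\sum e_i,\qquad F=-\sum f_i .
$$
The algebra has a grading $\g=\bigoplus\g_j$, specified in section 2, in which $\g_0=\h$, the $e_i$ have degree $1$, and odd root vectors have degrees in $\frac12+\mathbb Z$. Put $d=\dim\g_{1/2}$. The Toda system for the even field $\phi=\sum r^ih_i$ and the odd fields $\chi\in\g_{1/2}$, $\bar\chi\in\g_{-1/2}$ is
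\begin{equation}\label{stoda}
\begin{gathered}
\phi_{xy}=[e^{-\ad\phi}F,E]+[e^{-\ad\phi}\bar\chi,\chi],\\
\chi_y=[e^{-\ad\phi}\bar\chi,E],\qquad \bar\chi_x=[F,e^{\ad\phi}\chi].
\end{gathered}
\end{equation}
For a Lie algebra it is (\ref{toda}). When $\g$ has a purely odd system of simple roots, it is the component form of the supersymmetric Toda system \cite{LSS,EH,FRagS}.

As discrete counterparts of (\ref{stoda}) we admit all chains
\begin{equation}\label{class}
\phi_{1,x}=\mathcal F,\qquad \chi_1=\mathcal G,\qquad \eta_x=\mathcal H .
\end{equation}
Here $\eta=(\eta^1,\dots,\eta^m)$ are odd fields replacing $\bar\chi$, so that $m=d$ is the expected number. The right-hand sides are functions of $x$, $\phi_1$, $\eta$ and finitely many of $\phi_{[i]},\chi_{[i]}$, $i\ge0$. They have complex coefficients and the appropriate parities, and are holomorphic in a connected domain. The {\it bosonic part} of a chain is obtained by setting the odd variables to zero. A chain is {\it nondegenerate} if its bosonic part contains none of the equations $r^i_{1,x}=r^i_x$, $i\le\ell$.

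A function of $x$ and finitely many of $\phi_{[i]},\chi_{[i]}$ is a {\it $y$-integral} if its $y$-derivative vanishes by virtue of (\ref{stoda}). It is an {\it $n$-integral} if it is invariant under the shift by virtue of (\ref{class}). The chain {\it preserves the integrals} if every $y$-integral is an $n$-integral. An {\it $x$-integral} is a function of finitely many shifts of $\phi$ and $\eta$ whose total $x$-derivative vanishes.

\begin{definition}\label{def}
Chain (\ref{class}) is Darboux integrable if, for some $K$ and $k$, it has the following two sets of integrals near a generic point:

a) $N$ even and $d$ odd $n$-integrals whose Jacobi matrix with respect to their highest derivatives $(\phi_{[K+1]},\chi_{[K]})$ is invertible;

b) $N$ even and $m$ odd $x$-integrals whose Jacobi matrix with respect to their highest shifts $(\phi_{k+1},\eta_k)$ is invertible.
\end{definition}

For $d=m=0$ this is the definition used in \cite{HZY}. For an element $w$ of the Weyl group of the even part, let $m(w)$ be the number of odd roots of positive degree that $w$ sends to roots of negative degree. We prove three theorems.

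\begin{theorem}\label{T1}
To every Coxeter element $c$ there corresponds a nondegenerate chain (\ref{class}) with $m=m(c)$, given by (\ref{chain}) below. It has a Lax pair, preserves the integrals and is Darboux integrable. Its continuum limit is (\ref{stoda}) together with $m(c)-d\ge0$ free odd fields, $\bar\zeta_x=0$.
\end{theorem}

\begin{theorem}\label{T2}
Let $\g$ be a semi-simple Lie algebra and put $s^j=r^j_1-r^j$. A chain $r_{1,x}=\mathcal F(x,r_1,r,r_x,r_{xx},\dots)$ preserves the integrals if and only if, for some subset $I\subset\{1,\dots,N\}$ with a total order $\prec$, it has the form
\begin{equation}\label{list}
\begin{aligned}
r^i_{1,x}-r^i_x&=C_i\exp\Big(\sum_{j=1}^Na_{ij}r^j+s^i+\sum_{j\in I,\ j\succ i}a_{ij}s^j\Big),&& i\in I,\\
r^i_{1,x}-r^i_x&=0,&& i\notin I,
\end{aligned}
\end{equation}
where the $C_i\not\equiv0$ are functions of the $s^j$, $j\notin I$. In particular, every nondegenerate chain preserving the integrals becomes (\ref{hzy}) after renumbering the fields and adding constants to them.
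\end{theorem}

\begin{theorem}\label{T3}
The least $m$ for which a nondegenerate chain (\ref{class}) preserves the integrals is
$$
\begin{array}{ll}
d&\mbox{for } sl(p|q)\mbox{ and } osp(p|2q),\ p\le2q,\\[2pt]
d+1&\mbox{for } osp(p|2q),\ p>2q,\mbox{ and for } D(2,1;\alpha),\ F(4),\ G(3).
\end{array}
$$
It is attained by a chain of Theorem \ref{T1}. If the even part of $\g$ is semi-simple, every such chain with the least $m$ is locally a chain of Theorem \ref{T1}, up to a constant shift of $\phi$ and an invertible change of $\eta$.
\end{theorem}

For Lie algebras the chain of Theorem \ref{T1} is (\ref{hzy}), and its Darboux integrability and preservation of the integrals are Smirnov's results \cite{S2}. To our knowledge, Theorem \ref{T1} for superalgebras, Theorem \ref{T2} in rank greater than two, and Theorem \ref{T3} are new.

The chains are constructed in section 2. Their $x$-integrals and $n$-integrals are found in sections 3 and 4, which completes the proof of Theorem \ref{T1}. Section 5 deals with the converse problem. In section 6 we count the odd fields series by series and write out explicit systems.

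\section{Lax pairs and construction of the chains}

Even root vectors are always taken with even Grassmann coefficients and odd ones with odd coefficients, so all brackets are ordinary commutators. Let $G$ be the Lie supergroup of $\g$ with simply connected even part. A superscript $0$ marks the even part of a group. We use the inverse function theorem and the Frobenius theorem for supermanifolds \cite{CCF}. Their rank conditions are checked at points where the odd coordinates vanish.

Take the principal $sl_2$ of the even part which contains $E$ and has Cartan element $2\rho_0\in\h$, so that $\alpha_i(\rho_0)=1$. The grading of $\g$ is by the eigenvalues of $\ad\rho$, where $\rho=\rho_0$ unless $\g=sl(p|q)$. In that case let $\epsilon_1,\dots,\epsilon_p,\delta_1,\dots,\delta_q$ be the weights of the vector representation. Fix $\kappa\in\frac12+\mathbb Z$ with $0<\kappa<p-q$, and choose $\rho$ so that, up to a common constant,
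$$
\epsilon_i(\rho)=-i,\qquad \delta_j(\rho)=-j-\kappa .
$$
In all cases $\rho-\rho_0$ commutes with the even part. Hence $\g$ is a direct sum of graded irreducible $sl_2$-modules, which we call {\it strings}.

\begin{lemma}\label{good}
Every even string contains the degree $0$, and every odd string contains the degrees $\pm\frac12$. Consequently, if all $t_i\neq0$, then

a) $\ad\sum t_ie_i:\g_j\to\g_{j+1}$ is injective for $j<0$ and surjective for $j\ge-\frac12$;

b) $\ad\sum t_if_i:\g_j\to\g_{j-1}$ is injective for $j>0$ and surjective for $j\le\frac12$.
\end{lemma}
{\bf Proof.} The claim on even strings is the standard property of a principal $sl_2$. For $osp(p|2q)$ and the exceptional superalgebras, the odd part is the tensor product of a module with integer spins and a module with half-odd spins (see section 6). For $sl(p|q)$ the odd strings have spin at least $(p-q)/2$. They are centred at the degrees $\pm(\kappa-(p-q)/2)$, whose modulus is at most $(p-q-1)/2$. Finally, $\sum t_ie_i$ and $\sum t_if_i$ are conjugate under $\exp\h$ to the raising and lowering elements of $sl_2$. $\Box$

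\medskip
Put $\n_\pm=\bigoplus_{j>0}\g_{\pm j}$. By Lemma \ref{good}, $\n_\pm$ is generated by $\g_{\pm1/2}$ and $\g_{\pm1}$. Let $N_\pm$, $H=\exp\h$ and $B_\pm=HN_\pm$ be the corresponding subgroups. We write $[X]_j$, $[X]_{\le0}$, $[X]_{>0}$ for the parts of $X$ of the indicated degrees.

Comparing degrees shows that system (\ref{stoda}) is the equation $L_y=[V,L]$ for
$$
L=\partial_x+E+\chi+\phi_x,\qquad V=e^{-\ad\phi}(F+\bar\chi).
$$
Its discrete analogue is
\begin{equation}\label{lax}
L_1=uLu^{-1},\qquad u\in N_-,
\end{equation}
which is the compatibility condition of the pair $L\psi=0$, $\psi_1=u\psi$. Introduce
$$
s=\phi_1-\phi,\qquad M=e^{\phi_1}ue^{-\phi}\in B_-,\qquad \U=e^{\ad\phi}(E+\chi)\in\n_+ .
$$
The $H$-component of $M$ is $e^s$. Since $L=e^{-\phi}(\partial_x+\U)e^{\phi}$, equation (\ref{lax}) becomes
\begin{equation}\label{laxM}
M_x=M\U-\U_1M .
\end{equation}

By the Gauss decomposition, $B_-$ is an open part of $N_+\backslash G$. Right multiplication by $N_+$ gives on it the vector fields
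$$
P_X(M)=[\Ad_MX]_{\le0}\,M,\qquad X\in\n_+ .
$$
Multiplying (\ref{laxM}) by $M^{-1}$ and separating the degrees, we get
\begin{equation}\label{split}
M_x=P_{\U}(M),\qquad \U_1=[\Ad_M\U]_{>0}.
\end{equation}
The second equation holds identically in degree $1$ and determines $\chi_1$ in degree $\frac12$. The first one contains $s_x=[\Ad_M\U]_0$. So a closed chain results whenever $M$ is confined to an $N_+$-invariant submanifold with coordinates $(s,\eta)$.

Let $\dot w$ represent an element $w$ of the Weyl group. Let $N_w\subset N_+$ be the subgroup spanned by the positive roots that $w$ makes negative. Its dimension is $(l(w)|m(w))$, where $l(w)$ is the length. For $\gamma\in\h$, the stabilizer in $N_+$ of the point $N_+\dot we^\gamma$ is spanned by the remaining positive roots. Hence the orbit of this point is isomorphic to $N_w$.

Denote the simple reflections by $\sigma_i$ and put
$$
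Y_i(t)=e^{th_i/2}\exp(-f_i)\,e^{th_i/2}.
$$

\begin{lemma}\label{cell}
Let $I=\{i_1\prec\dots\prec i_k\}$ consist of distinct indices, let $w=\sigma_{i_1}\cdots\sigma_{i_k}$, and put
\begin{equation}\label{fact}
M=Y_{i_1}(t^{i_1})\cdots Y_{i_k}(t^{i_k})\,e^\gamma,\qquad\gamma\in\h .
\end{equation}

a) For fixed $\gamma$ these points fill an open dense part of the $N_+^0$-orbit of $N_+\dot we^\gamma$, for a representative $\dot w$ independent of $\gamma$.

b) The $H$-component of $M$ is $\exp(\gamma+\sum_{i\in I} t^ih_i)$. We have $[\Ad_Me_i]_0=0$ for $i\notin I$, and
$$
[\Ad_Me_i]_0=\exp\Big(\alpha_i(\gamma)+t^i+\sum_{j\succ i}a_{ij}t^j\Big)h_i\quad\mbox{for } i\in I .
$$
\end{lemma}
{\bf Proof.} In $SL_2$ the element $Y_i(t)$ has rows $(e^t,0)$ and $(-1,e^{-t})$. So for all $t$ it lies in one double coset $N^0_+\dot\sigma_iN^0_+$. The word $i_1\dots i_k$ is reduced, and hence $M\in N^0_+\dot we^\gamma N^0_+$. The orbit is an affine space of dimension $k$. The point $M$ is an algebraic function of the $k$ variables $e^{t^i}$, and it is injective because its $H$-component is. This gives a). Part b) follows from
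$$
\Ad_{Y_j(t)}e_i=e^{a_{ij}t}e_i\quad(j\ne i),\qquad \Ad_{Y_i(t)}e_i=e^{2t}e_i+e^th_i-f_i .\qquad\Box
$$

Now number the simple roots so that $c=\sigma_1\cdots\sigma_\ell$. Put $Z=\exp(\mathbb Ch_N)$ if $\ell<N$, and $Z=\{1\}$ otherwise. The union $\mathcal O$ of the orbits of the points $N_+\dot cz$, $z\in Z$, is isomorphic to $Z\times N_c$ and has dimension $(N|m(c))$. Define
$$
\C=\mathcal O\cap B_- .
$$
By Lemma \ref{cell}, $\C$ contains the $N$-parameter family
$$
M^0(s)=Y_1(s^1)\cdots Y_\ell(s^\ell)\exp\Big(\sum_{j>\ell}s^jh_j\Big),\qquad s\in\h,
$$
whose $H$-component is $e^s$. Therefore $s$ and the odd exponential coordinates $\eta$ of $N_c$ form a coordinate system on $\C$ near each $M^0(s)$. This defines a function $M(s,\eta)\in\C$ for all $s\in\h$. The fields $P_X$ are tangent to $\C$, so the equation
\begin{equation}\label{chain}
M_x=M\,e^{\ad\phi}(E+\chi)-e^{\ad\phi_1}(E+\chi_1)\,M,\qquad M=M(\phi_1-\phi,\eta),
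\end{equation}
is a chain of the form (\ref{class}) with $m=m(c)$. Its Lax representation is (\ref{lax}). By Lemma \ref{cell}b, its bosonic part consists of (\ref{hzy}) for $i\le\ell$ and of $r^j_{1,x}=r^j_x$ for $j>\ell$. In particular the chain is nondegenerate.

Put $M^*=M^0(0)=\exp(-f_1)\cdots\exp(-f_\ell)$. Then
\begin{equation}\label{star}
\Ad_{M^*}=1+\ad F+(\mbox{terms lowering the degree by at least }2).
\end{equation}

\begin{lemma}\label{limit}
One has $m(c)\ge d$. The continuum limit of (\ref{chain}) is system (\ref{stoda}) together with $m(c)-d$ equations $\bar\zeta_x=0$.
\end{lemma}
{\bf Proof.} Write $M=e^s\exp R$ with $R\in\n_-$, and put $\xi=[R]_{-1/2}$. By (\ref{star}), at the point $M^*$ we have $P_X\xi=[F,X]$ for $X\in\g_{1/2}$. The map $\ad F:\g_{1/2}\to\g_{-1/2}$ is bijective, so $m(c)\ge d$. It also follows that near $M^*$ we can take as odd coordinates $\xi$ and $m(c)-d$ further variables $\zeta$ such that $P_X\zeta=0$ at $M^*$ for $X\in\g_{1/2}$.

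Replace $\phi$ by $\phi+\rho\ln\varepsilon$ and put
$$
y=\varepsilon n,\qquad \xi=\varepsilon^{1/2}\bar\chi,\qquad\zeta=\varepsilon^{1/2}\bar\zeta .
$$
Then $s=O(\varepsilon)$, $[R]_{-1}=F+O(\varepsilon)$, and all odd components of $R$ are $O(\varepsilon^{1/2})$. In $u=e^{-\phi}\exp(R)e^{\phi}$ the component $[R]_{-j}$ acquires the factor $\varepsilon^j$. Hence $u=1+\varepsilon V+O(\varepsilon^2)$, and (\ref{lax}) tends to $L_y=[V,L]$.

The odd part of $\U$ is $O(\varepsilon^{1/2})$ and its even part is $O(\varepsilon)$. The function $P_X\zeta$ is $O(\varepsilon)$ for $X\in\g_{1/2}$ and $O(\varepsilon^{1/2})$ for $X\in\g_1$. Thus $\zeta_x=P_\U\zeta=O(\varepsilon^{3/2})$, and in the limit $\bar\zeta_x=0$. $\Box$

\section{The characteristic $x$-algebra and $x$-integrals}

Let $M_j$ be the $j$-th shift of $M$ and put $\Pi_j=M_{j-1}\cdots M_1M\in B_-$. From (\ref{laxM}) we get
\begin{equation}\label{Pi}
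\Pi_{j,x}=\Pi_j\U-\U_j\Pi_j,\qquad\mbox{so that}\qquad \Pi_{j,x}=P_\U(\Pi_j).
\end{equation}
The map $(M,\dots,M_{k-1})\mapsto(\Pi_1,\dots,\Pi_k)$ embeds $\C^k$ in $(B_-)^k$. Let $P_X$ act on all the $\Pi_j$ simultaneously. Then $M_j$ moves along $P_{X^{(j)}}$, where $X^{(0)}=X$ and $X^{(j+1)}=[\Ad_{M_j}X^{(j)}]_{>0}$. So the fields $P_X$ are tangent to $\C^k$ and define an action of $\n_+$ on it. By (\ref{Pi}), the total derivative acts on functions on $\C^k$ as $P_\U$. Every invariant of the action is therefore an $x$-integral.

\begin{lemma}\label{free}
Let $k$ be an integer not less than the highest degree in $\g$. Then the fields $P_X$, for $X$ in a basis of $\n_+$, are linearly independent at a generic point of $\C^k$.
\end{lemma}
{\bf Proof.} By analyticity it suffices to check the point $(M^*,\dots,M^*)$. If $P_X$ vanishes there, then $(\Ad_{M^*})^jX\in\n_+$ for $j=0,\dots,k$. Hence also $(\Ad_{M^*}-1)^jX\in\n_+$ for these $j$.

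Suppose $X\neq0$, let $a>0$ be its highest degree, and take $j=\lceil a\rceil$. By (\ref{star}), the component of $(\Ad_{M^*}-1)^jX$ of degree $a-j\le0$ is $(\ad F)^j[X]_a$. It is nonzero by Lemma \ref{good}b, which is a contradiction. $\Box$

\begin{lemma}\label{xint}
Chain (\ref{chain}) satisfies condition b) of Definition \ref{def}.
\end{lemma}
{\bf Proof.} Near a generic point of $\C^k$ the fields $P_X$ span an involutive distribution of rank $\dim\n_+$. Choose a transversal $\Sigma$ to it. The corresponding distribution on $\C^{k+1}=\C^k\times\C$ has the same rank, and $\Sigma\times\C$ is a transversal to it. By the Frobenius theorem, the coordinates $(s_k,\eta_k)$ of the last factor extend from $\Sigma\times\C$ to functions annihilated by all $P_X$. These are $N$ even and $m(c)$ odd $x$-integrals. On the transversal their Jacobi matrix with respect to $(\phi_{k+1},\eta_k)$ is the identity. $\Box$

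\medskip
\noindent{\bf Remark 1.} In the variables $\phi,M,M_1,\dots$, the total derivative is a linear combination of the operators $\partial/\partial r^j$ and $e^{\beta(\phi)}P_{e_\beta}$, where $e_\beta$ is a root vector of degree $\frac12$ or $1$. They generate the characteristic $x$-algebra. By Lemma \ref{free} it is isomorphic to the Borel subalgebra $\h+\n_+$, as observed in \cite{HZY} for Lie algebras of rank two.

\medskip
\noindent{\bf Remark 2.} If $\rho=\rho_0$, the $x$-integrals can be written explicitly. The longest element $w_0$ then reverses the grading, so the cell $N_+\dot w_0HN_+$ is open and the factorization in it is unique. For large $k$ a generic $\Pi_k$ lies in this cell. Indeed, up to a factor from $H$, the bosonic part of $\Pi_k$ is a product of elements $\exp(\tau f_i)$ with independent parameters $\tau\ne0$ along the word $(1,\dots,\ell)^k$. Such products are dense in $N_-^0$ once this word contains a reduced word of $w_0$ \cite{FZ}.

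Write $\Pi_k=a\,\dot w_0e^\gamma a'$ with $a,a'\in N_+$. Then (\ref{Pi}) gives $a_x=-\U_ka$, whence
$$
(M_ka)_x=-\U_{k+1}M_ka .
$$
So the point $N_+M_ka\in\mathcal O$ does not depend on $x$. Its coordinates form a complete set of $x$-integrals, since right multiplication by $a$ is an automorphism of $\mathcal O$.

\section{Construction of $n$-integrals}

Let $\mathfrak k$ be the span of the lowest vectors of the strings. Each string has exactly one basis vector of degree $0$ or $\frac12$, so $\dim\mathfrak k=(N|d)$. Moreover, $\g_j=[\g_{j-1},E]\oplus(\mathfrak k\cap\g_j)$. The next lemma is the canonical form of \cite{DS}, and we recall its proof.

\begin{lemma}\label{DSform}
For any $Q$ with values in $\bigoplus_{j\le1/2}\g_j$ there is a unique $v\in N_-$ such that
$$
v(\partial_x+E+Q)v^{-1}=\partial_x+E+J,\qquad J\in\mathfrak k .
$$
Both $\log v$ and $J$ are differential polynomials in $Q$.
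\end{lemma}
{\bf Proof.} Put $v=\exp\sum_{j>0}X_j$ with $X_j\in\g_{-j}$. The component of degree $1-j$ on the left is $[X_j,E]$ plus a differential polynomial in $Q$ and the $X_i$, $i<j$. Since $\ad E$ is injective on $\g_{-j}$, the $X_j$ and the components of $J$ are determined one after another. $\Box$

\medskip
From now on $v$ and $J$ refer to $Q=\chi+\phi_x$. By uniqueness, equation (\ref{lax}) implies
\begin{equation}\label{JJ}
J_1=J,\qquad v_1=vu^{-1}.
\end{equation}
In the same way, $L_y=[V,L]$ implies $J_y=0$ and $v_y=-vV$.

\begin{lemma}\label{yint}
Locally, the $y$-integrals of (\ref{stoda}) are exactly the functions of $x,J,J_x,\dots$. Thus a chain preserves the integrals if and only if $J_1=J$.
\end{lemma}
{\bf Proof.} The equality $L=v^{-1}(\partial_x+E+J)v$ means that
$$
E+\chi+\phi_x=[\Ad_{v^{-1}}(E+J)]_{\ge0},\qquad v^{-1}v_x=-[\Ad_{v^{-1}}(E+J)]_{<0}.
$$
So $\chi$, $\phi_x$ and all their derivatives are polynomials in $\log v,J,J_x,\dots$. The latter variables are independent. Indeed, one may choose $J(x)$ and the initial value of $v$ freely, solve the second equation, and define $L$ by the first.

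Write a $y$-integral $W$ in the variables $x,\phi,v,J,J_x,\dots$. Then
$$
0=D_yW=\sum_j r^j_y\frac{\partial W}{\partial r^j}-\mathcal L_VW,
$$
where $\mathcal L_X$ is the left-invariant field on $N_-$ generated by $X$. The $r^j_y$ are independent variables, so $W$ does not depend on $\phi$. Varying $\bar\chi$ and $\phi$ in $V$, we see that $\mathcal L_XW=0$ for $X\in\g_{-1/2}$ and for $X=f_i$. These elements generate $\n_-$, so $W$ does not depend on $v$. The converse follows from $J_y=0$. $\Box$

\begin{lemma}\label{nint}
Chain (\ref{chain}) satisfies condition a) of Definition \ref{def}.
\end{lemma}
{\bf Proof.} Index the strings by $a$. Let $\omega^a$ be the coordinate of $\chi+\phi_x$ in the string $a$, let $J^a$ be that of $J$, and let $k_a$ be the number of negative degrees in this string. The linearized equation of Lemma \ref{DSform} is $J=Q+[X,E]-X_x$, and it splits into strings. Solving it down each string gives
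$$
J^a=\lambda_a\,\omega^a_{[k_a]}+(\mbox{nonlinear terms}),\qquad \lambda_a\in\mathbb C\setminus\{0\}.
$$
Give weight $1$ to $\partial_x$ and to $\phi_x$, and weight $\frac12$ to $\chi$. Then $J^a$ is homogeneous. Hence its nonlinear terms contain no derivatives of $\omega$ of order above $k_a$, and those of order $k_a$ occur only in products $\chi\chi_{[k_a]}$.

Put $K=\max k_a$. By (\ref{JJ}) the functions $D_x^{K-k_a}J^a$ are $n$-integrals. Modulo odd variables, their Jacobi matrix with respect to $\omega_{[K]}$ is $\mathrm{diag}(\lambda_a)$. It is therefore invertible. $\Box$

\medskip
Theorem \ref{T1} follows from (\ref{JJ}) and Lemmas \ref{limit}, \ref{xint}, \ref{yint} and \ref{nint}.

\section{Classification of chains preserving the integrals}

Let now (\ref{class}) be any chain with $J_1=J$. Then $u=v_1^{-1}v$ satisfies (\ref{lax}). So $M=e^{\phi_1}ue^{-\phi}$ satisfies (\ref{split}) by virtue of the chain. At this stage $M$ is a holomorphic function of $x,\phi_1,\eta$ and finitely many of $\phi_{[i]},\chi_{[i]}$.

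Setting the odd variables to zero gives the same situation for the even part of $\g$, with $d=m=0$. The next lemma applies to this case as well, and its rank assumption is then empty.

\begin{lemma}\label{descent}
Suppose that $\partial M/\partial\eta$ has rank $m$ at some point. Then near this point, after an invertible change of $\eta$, the function $M$ depends only on $(s,\eta)$. Its image $S\subset B_-$ is a submanifold of dimension $(N|m)$ to which all the fields $P_X$ are tangent.
\end{lemma}
{\bf Proof.} Use $s$ instead of $\phi_1$, and take as the new $\eta$ suitable $m$ odd coordinates of the point $M\in B_-$. Then $s_x$ and $\eta_x$ are components of $P_\U(M)$. So they are functions of $M$, $\phi$ and $\chi$ alone.

Let $\phi_{[i]},\chi_{[i]}$, with $i\ge0$, be the highest derivatives that may enter $M$. In the identity $D_xM=P_\U(M)$, the variables $\phi_{[i+1]}$ and $\chi_{[i+1]}$ occur only as coefficients of $\partial M/\partial\phi_{[i]}$ and $\partial M/\partial\chi_{[i]}$. These derivatives must vanish. Descending in $i$, we get $M=M(x,s,\eta)$.

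The identity now reads
$$
\partial_xM+(P_\U s)\frac{\partial M}{\partial s}+(P_\U\eta)\frac{\partial M}{\partial\eta}=P_\U(M).
$$
It contains $\phi$ and $\chi$ only through
$$
\U=\sum_i e^{\alpha_i(\phi)}e_i+\sum_\beta e^{\beta(\phi)}\chi^\beta e_\beta ,
$$
where $\beta$ runs over the roots of degree $\frac12$. The functions $1$, $e^{\alpha_i(\phi)}$ and $e^{\beta(\phi)}\chi^\beta$ are linearly independent. Hence $\partial_xM=0$, and all $P_{e_i}$ and $P_{e_\beta}$ are tangent to $S$. The elements $e_i$ and $e_\beta$ generate $\n_+$. $\Box$

\begin{lemma}\label{body}
The bosonic part of a chain preserving the integrals has the form (\ref{list}) with $I\subset\{1,\dots,\ell\}$. On an open set, the bosonic part of $M$ is given by (\ref{fact}), where $\gamma$ depends only on the $s^j$, $j\notin I$.
\end{lemma}
{\bf Proof.} Apply Lemma \ref{descent} to the bosonic part. We get an $N$-dimensional manifold $S\subset B^0_-$ with coordinates $s$, which is a union of open pieces of $N^0_+$-orbits. There are finitely many Bruhat cells, and they are locally closed. So after shrinking we may assume that $S\subset B^0_+\dot wB^0_+$ for a single $w$. The orbits then have dimension $l(w)$.

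Let $I$ be the set of indices occurring in a reduced word of $w$. The cell lies in the parabolic subgroup defined by $I$, and hence $S$ lies in its Levi subgroup. Therefore $[\Ad_MX]_0$ belongs to the span of the $h_i$, $i\in I$, for all $M\in S$ and all even $X\in\n_+$. This means that the $s^j$, $j\notin I$, are constant along the orbits. Since $s$ is a coordinate system on $S$, we obtain $l(w)\le|I|$. Thus $w$ is a product of distinct simple reflections, which orders $I$. The orbits in $S$ are exactly the level sets of the $s^j$, $j\notin I$.

By Lemma \ref{cell}a, after shrinking again, $M$ has the form (\ref{fact}). The element $\gamma=\sum\gamma^jh_j$ is constant along the orbits, so it is a function of the $s^j$, $j\notin I$. Comparing $H$-components gives $t^i=s^i-\gamma^i$ for $i\in I$ and $\gamma^j=s^j$ for $j\notin I$. By Lemma \ref{cell}b, the equation $s_x=[\Ad_M\U]_0$ is (\ref{list}) with
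\begin{equation}\label{Ci}
\ln C_i=\gamma^i+\sum_{j\in I,\ j\prec i}a_{ij}\gamma^j+\sum_{j\notin I}a_{ij}s^j .
\end{equation}
The form (\ref{list}) extends to the whole domain by analytic continuation. $\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{T2}.} Necessity is Lemma \ref{body}. Conversely, let the $C_i$ be given. System (\ref{Ci}) is triangular, so where all $C_i\ne0$ it can be solved locally for the $\gamma^i$. Then (\ref{fact}) defines an invariant manifold on which (\ref{split}) reduces to (\ref{list}). By (\ref{JJ}) we have $J_1=J$ there, and by continuity everywhere.

If the chain is nondegenerate, then $I=\{1,\dots,N\}$ and the $C_i$ are nonzero constants. As $A$ is invertible, a constant shift of $r$ makes them equal to $1$. $\Box$

\medskip
\noindent{\bf Remark 3.} For $B_2$ and $G_2$ the list in \cite{ZZ} displays one of the two possible orders. The other is obtained from it by shifting one field in $n$.

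\medskip
We turn to the odd fields. For a nondegenerate chain, the element $w$ found in the proof of Lemma \ref{body} is a Coxeter element. We denote it by $c$.

\begin{lemma}\label{bound}
For a nondegenerate chain preserving the integrals, $\partial M/\partial\eta$ has rank at least $m(c)$ at some point of the open set of Lemma \ref{body}. In particular $m\ge m(c)$.
\end{lemma}
{\bf Proof.} Fix a bosonic solution $\phi(x),\phi_1(x)$ on a short real segment $[x_0,x_1]$, lying in this open set. Let $M^0(x)$ and $\U^0(x)$ be the corresponding values of $M$ and $\U$. Let $\chi$ be one Grassmann generator $\vartheta$ times an arbitrary smooth $\g_{1/2}$-valued function supported inside the segment, and put $\eta(x_0)=0$. Since $\vartheta^2=0$, the even equations are unchanged and the odd ones are linear. All derivatives of $\chi$ vanish at the ends of the segment, so
\begin{equation}\label{ends}
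M(x_0)=M^0(x_0),\qquad M(x_1)=M^0(x_1)+\eta(x_1)\,\frac{\partial M}{\partial\eta}.
\end{equation}

Let $\Psi\in N_+$ solve $\Psi_x=-\U\Psi$, $\Psi(x_0)=1$, and let $\Psi^0$ be its bosonic part. Then $\Psi(x_1)=\Psi^0(x_1)\exp\nu$, where
$$
\nu=-\int_{x_0}^{x_1}\Ad_{\Psi^0}^{-1}\,e^{\ad\phi}\chi\,dx .
$$
We claim that $\nu/\vartheta$ runs over the whole odd part of $\n_+$. Suppose that a linear form $\lambda$ on this space vanishes on all such $\nu$. Then $\lambda\circ\Ad_{\Psi^0(x)}^{-1}$ vanishes on $\g_{1/2}$ for all $x$. If it vanishes on $\g_j$ for all $x$, differentiation shows that it vanishes on $[\U^0(x),\g_j]$. By Lemma \ref{good}a this space is $\g_{j+1}$. Hence $\lambda=0$, which proves the claim.

By (\ref{laxM}), the point $N_+M(x)\Psi(x)$ does not depend on $x$. Therefore
$$
N_+M(x_1)=N_+M^0(x_0)\exp(-\nu)\,\Psi^0(x_1)^{-1}.
$$
The orbit of $N_+M^0(x_0)$ has odd dimension $m(c)$. So as $\chi$ varies, the differences $M(x_1)-M^0(x_1)$ fill a space of dimension $m(c)$. By (\ref{ends}) this space lies in the image of $\partial M/\partial\eta$. $\Box$

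\begin{lemma}\label{unique}
If in Lemma \ref{bound} we have $m=m(c)$ and the even part of $\g$ is semi-simple, then locally the chain is (\ref{chain}), up to a constant shift of $\phi$ and a change of $\eta$.
\end{lemma}
{\bf Proof.} By Lemma \ref{bound}, Lemma \ref{descent} applies. So the chain is the restriction of (\ref{split}) to an invariant submanifold $S$ of dimension $(N|m(c))$. By Lemma \ref{body}, $S$ contains a point of the orbit of $N_+\dot ce^\gamma$ with constant $\gamma$. Being invariant, it contains a neighbourhood of this point in the orbit. The dimensions agree, so the two coincide locally.

Adding a constant $\beta\in\h$ to $\phi$ conjugates $M$ by $e^\beta$. This replaces $\gamma$ by $\gamma+(c^{-1}-1)\beta$. A Coxeter element has no fixed vectors in $\h$, so we can make $\gamma=0$. $\Box$

\medskip
\noindent{\bf Remark 4.} Lemmas \ref{descent}--\ref{bound} involve only one step $n\to n+1$. So the bound $m\ge m(c)$ remains valid when the right-hand sides of (\ref{class}) depend explicitly on $n$.

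\section{The number of odd fields and explicit systems}

By Theorem \ref{T1} and Lemma \ref{bound}, the least possible $m$ is the minimum of $m(c)$ over all Coxeter elements. By Lemma \ref{limit} it is at least $d$. The obstruction to equality comes from the following observation.

\begin{lemma}\label{parity}
The numbers $m(c)$ have the same parity for all Coxeter elements $c$.
\end{lemma}
{\bf Proof.} The odd roots form pairs $\pm\beta$, which the Weyl group permutes. So $w$ multiplies the product of all positive odd roots, a nonzero polynomial on $\h$, by $(-1)^{m(w)}$. This sign is therefore a character of the Weyl group. All Coxeter elements are products of the same reflections. $\Box$

\medskip
It is thus enough to exhibit, for each $\g$, one Coxeter element with $m(c)=d$ or $m(c)=d+1$, as asserted in Theorem \ref{T3}. That value is then the minimum.

\subsection{Systems corresponding to $sl(p|q)$}

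The odd roots are $\pm(\epsilon_i-\delta_j)$. Each $\delta_j$ has two neighbours $\epsilon_i$ whose degrees differ from its own by $\frac12$, so $d=2q$. Take the Coxeter element
$$
c:\quad\epsilon_1\to\epsilon_2\to\dots\to\epsilon_p\to\epsilon_1,\qquad\delta_1\to\delta_2\to\dots\to\delta_q\to\delta_1 .
$$
It preserves the degree of $\epsilon_i-\delta_j$ when $i<p$ and $j<q$. It changes the sign of the degree for all $q$ roots $\epsilon_p-\delta_j$. Among the roots $\epsilon_i-\delta_q$ with $i<p$, it does so exactly for the $q$ values $\kappa<i<\kappa+q$. Hence $m(c)=2q=d$.

\begin{example}\rm
In the vector representation put $u=1+\xi+T$, where $\xi\in\g_{-1/2}$ and $T=e^{-\phi_1}Fe^{\phi}$. Equation (\ref{lax}) holds identically in degrees $\pm1$. The other degrees give
\begin{equation}\label{slpq}
\begin{aligned}
\phi_{1,x}-\phi_x&=[T,E]+\xi\chi-\chi_1\xi,\\
\chi_1-\chi&=[\xi,E],\\
\xi_x&=\xi\phi_x-\phi_{1,x}\xi+T\chi-\chi_1T .
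\end{aligned}
\end{equation}
Choose for $h_N$ the diagonal matrix with entries $1$ at the places $\epsilon_p$, $\delta_q$ and zeros elsewhere. Then $M^0(s)=e^s+F$. The matrices $M=e^{\phi_1}ue^{-\phi}$ form an invariant manifold with the same bosonic part and the same dimension as $\C$. So (\ref{slpq}) is chain (\ref{chain}), and it is Darboux integrable.
\end{example}

\subsection{Systems corresponding to $osp(p|2q)$}

The odd part is $\mathbb C^p\otimes\mathbb C^{2q}$. Write $p=2k+z$ with $z=1$ or $2$, and label the weights by their degrees. The space $\mathbb C^p$ has weights $\pm\epsilon_a$, $a=1,\dots,k$, and $z$ weights of degree zero. The space $\mathbb C^{2q}$ has weights $\pm\delta_b$, $b=\frac12,\dots,q-\frac12$. Counting the sums of degree $\frac12$ gives
$$
d=z+\min(k,q)+\min(k,q-1).
$$
The product of the simple reflections in the standard order acts by
$$
\epsilon_a\to\epsilon_{a-1}\ \ (a>1),\qquad\epsilon_1\to-\epsilon_k,\qquad\delta_b\to\delta_{b-1}\ \ (b>\tfrac12),\qquad\delta_{1/2}\to-\delta_{q-1/2},
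$$
and permutes the weights of degree zero. The positive odd roots that it makes negative are the following.
\begin{center}
\begin{tabular}{|l|l|l|}
\hline
root&condition&number\\
\hline
$\mu+\delta_{1/2}$&$\mu$ of degree zero&$z$\\
$\epsilon_a+\delta_{1/2}$&$a\le q$&$\min(k,q)$\\
$\epsilon_1+\delta_b$&$\frac32\le b\le k+\frac12$&$\min(k,q-1)$\\
$\epsilon_1-\delta_{1/2}$&$k\ge q$&$1$ or $0$\\
\hline
\end{tabular}
\end{center}
The condition $k\ge q$ is the same as $p>2q$. Therefore $m(c)=d$ for $p\le2q$, and $m(c)=d+1$ for $p>2q$.

\begin{example}\rm
For $osp(1|2q)$ we have $d=m(c)=1$. Let $\alpha_q$ be the long simple root. Realize the corresponding subalgebra $osp(1|2)$ by $3\times3$ matrix units, with $e_q=\mathsf e_{13}$ and $f_q=\mathsf e_{31}$. Let $\chi$ now denote the coefficient of $\mathsf e_{12}+\mathsf e_{23}$. Put $r^0=0$ and
$$
u=\exp(-t_1f_1)\cdots\exp(-t_{q-1}f_{q-1})\exp\big(e^{r^q-r^{q-1}}\eta\,(\mathsf e_{21}-\mathsf e_{32})-t_qf_q\big),
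$$
where $t_i$ is the $i$-th right-hand side of (\ref{hzy}) for the even part $C_q$. Applying the factors from right to left in (\ref{lax}) gives
$$
\begin{aligned}
r^i_{1,x}-r^i_x&=e^{r^i+r^i_1-r^{i-1}-r^{i+1}_1},\qquad i<q,\\
r^q_{1,x}-r^q_x&=e^{r^q+r^q_1-2r^{q-1}}+e^{r^q-r^{q-1}}\eta\chi,\\
\chi_1-\chi&=e^{r^q-r^{q-1}}\eta,\qquad \eta_x=e^{r^q_1-r^{q-1}}\chi_1 .
\end{aligned}
$$
As in Example 1, this is chain (\ref{chain}). For $q=1$ it is a discrete super Liouville equation,
$$
r_{1,x}-r_x=e^{r+r_1}+e^r\eta\chi,\qquad\chi_1-\chi=e^r\eta,\qquad\eta_x=e^{r_1}\chi_1 .
$$
Direct substitution shows that it has the $n$-integrals
$$
r_{xx}-r_x^2-\chi\chi_x,\qquad \chi_x-r_x\chi
$$
and the $x$-integrals
$$
e^{r_1-r}+e^{r_1-r_2}(1+\eta_1\eta),\qquad e^{r_1-r_2}\eta_1-\eta .
$$
\end{example}

\subsection{Systems corresponding to $D(2,1;\alpha)$, $G(3)$ and $F(4)$}

Here the even part is $\g'\oplus sl_2$ and the odd part is $V'\otimes\mathbb C^2$. The weights $\pm\delta$ of $\mathbb C^2$ have degrees $\pm\frac12$. The module $V'$ has integer degrees, with $z$ weights of degree $0$ and one weight of degree $1$. So $d=z+1$. The positive odd roots are $\mu+\delta$ with $\mu$ of degree zero, and $\mu\pm\delta$ with $\mu$ of positive degree.

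Every Coxeter element sends $\delta$ to $-\delta$. Suppose that it permutes the weights of $V'$ of degree zero and makes exactly one weight of positive degree negative. Then $m(c)=z+2=d+1$. Such an element exists in each case.

For $D(2,1;\alpha)$ we have $\g'=sl_2\oplus sl_2$. The module $V'$ has degrees $1,0,0,-1$, and $c=-1$.

For $G(3)$ we have $\g'=G_2$. The weights of $V'$ are zero and the six short roots, and $c$ rotates these by $60^\circ$.

For $F(4)$ we have $\g'=B_3$. The weights of $V'$ are $\frac12(\pm1,\pm1,\pm1)$, and $(x_1,x_2,x_3)$ has degree $3x_1+2x_2+x_3$. The Coxeter element
$$
\sigma_2\sigma_1\sigma_3:\ (x_1,x_2,x_3)\mapsto(x_2,-x_3,x_1)
$$
of $B_3$ interchanges the two weights $\pm\frac12(1,-1,-1)$ of degree zero. It moves the other six in a cycle with degrees $3,1,-2,-3,-1,2$.

\medskip
These counts, together with Lemmas \ref{unique} and \ref{parity}, prove Theorem \ref{T3}.

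\section{Conclusions}

Darboux integrable lattice Toda field equations preserving the integrals have been constructed for all basic classical Lie superalgebras except $A(q,q)$. For Lie algebras, preservation of the integrals singles out the chain of \cite{HZY} among all nondegenerate chains (\ref{class}), in every rank.

For superalgebras the same requirement has a further consequence. The Toda systems of $osp(p|2q)$ with $p>2q$, of $D(2,1;\alpha)$, of $F(4)$ and of $G(3)$ have no such discretization in the class (\ref{class}) with their own number of odd fields. They acquire one after a single free odd field is added. This field is coupled to the others on the lattice and decouples in the continuum limit.

The series $A(q,q)$, for which Lemma \ref{good} has no analogue, and the affine superalgebras are not treated here.

\end{document}
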